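\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of stability for a rigid elastic scatterer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rondi, Sincich and Sini proved that one elastic far-field pattern determines a
rigid obstacle with $\log\log$ stability, provided the competing obstacles are
close in measure. We give a short, self-contained proof of their theorem. One
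cut-off function and the Faber--Krahn inequality replace the Friedrichs and Korn
inequalities on rough sets, and no uniform bound for the direct problem is
needed. The admissible closeness constant also grows by a factor of at least
$8^{N/2}$ in dimension $N$.

\smallskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification}
Primary 35R30. Secondary 35P25, 74B05.

\smallskip
\noindent\textbf{Keywords} inverse scattering, Navier equation, rigid obstacle,
stability, Faber--Krahn inequality
\end{abstract}

\section{Introduction}

Let a homogeneous isotropic elastic medium fill $\R^N$, $N\geq2$. It has density
$\rho>0$ and Lam\'e constants satisfying $\mu>0$ and $\lambda+2\mu>0$. Its
oscillations at frequency $\omega>0$ are governed by the Navier equation
\begin{equation}\label{navier}
\mu\Delta u+(\lambda+\mu)\nabla\dv u+\rho\omega^2u=0 ,
\end{equation}
whose longitudinal and transversal wave numbers are
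$\omega_p=\omega\sqrt{\rho/(\lambda+2\mu)}$ and $\omega_s=\omega\sqrt{\rho/\mu}$.
We probe a rigid obstacle $K$ with the plane wave
\begin{equation}\label{inc}
u^{inc}(x)=c_p\,\xi\,\rme^{\rmi\omega_p\xi\cdot x}
+c_s\,p\,\rme^{\rmi\omega_s\xi\cdot x}.
\end{equation}
Here $\xi\in\Sp$, $p\in\mathbb{C}^N$ is a unit vector orthogonal to $\xi$, and
$|c_p|^2+|c_s|^2=1$, so that $|u^{inc}|\equiv1$. The total field vanishes on
$\partial K$. The inverse problem is to recover $K$ from the far-field pattern
$U$ of the scattered wave.

Uniqueness from all incident directions is due to H\"ahner and Hsiao \cite{HH}.
For one incident wave the question is open in general; see the discussion in
\cite{HRV}. In acoustics, an eigenvalue argument gives uniqueness for small
obstacles \cite{CS} and for obstacles that are close to each other \cite{SU,Gi}.
Corresponding stability estimates are in \cite{Is,SS}. Polyhedral scatterers form
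another class for which stability is known \cite{Ro,DLT}. In plane elasticity,
Gintides and Midrinos \cite{GM} derived local uniqueness from the Faber--Krahn
inequality. For the static problem, $\log\log$ stability was obtained by Morassi
and Rosset \cite{MR}.

The result we reprove is due to Rondi, Sincich and Sini
\cite[Theorem~3.1]{RSS}. Let two $C^{2,\alpha}$ obstacles $K$ and $K'$ lie in a
Lipschitz obstacle $K^+$ and fill it up to a set of sufficiently small measure.
If their far-field patterns differ by at most $\varepsilon$, then their Hausdorff
distance is at most $C(\log\log(1/\varepsilon))^{-\beta}$. The proof in
\cite{RSS}, the only one we know, first bounds the total fields uniformly by a
compactness argument of Mosco type. It then uses Maz'ya's form of the Friedrichs
inequality and a Korn-type integration by parts on sets of finite perimeter. It
also needs perimeter bounds for parallel sets and a comparison of three distances
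between obstacles. This gives a triple logarithm, which a second pass improves to
a double one. None of these steps occurs below.

Our proof runs as follows. Let $d$ be the distance between the obstacles, and
divide the total fields $u$, $u'$ by their suprema, which we never estimate.
After swapping the obstacles if necessary, $K'\setminus K$ contains a ball of
radius comparable to $d$. On this ball $u$ has size at least $\exp(-Cd^{-m})$
(Lemma~\ref{lower}). On the other hand, suppose that $|u-u'|\leq s$ on a certain
layer of width $s$ around $K\cup K'$. We cut $u$ off across the layer and apply
the Faber--Krahn inequality, obtaining $\|u\|^2_{L^2(K'\setminus K)}\leq Cs$
(Lemma~\ref{cutoff}). For $s=\exp(-C_*d^{-m})$ with $C_*$ large, the two bounds
are incompatible. So $|u-u'|>s$ at some point of the layer, and a chain of balls
carries this lower bound out to the far field.

Several ideas are borrowed. From \cite{RSS} we keep the set $V_s$ of points
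reachable from infinity by tubes of radius $s$, and the plan of opposing an
eigenvalue estimate to a lower bound for the field. Exponential lower bounds
through chains of balls in cones appear in \cite{MR,Ro}. That two close smooth
sets leave room for a common exterior cone is an observation of Alessandrini,
Beretta, Rosset and Vessella \cite{ABRV}, for which we give a direct argument.
The cut-off identity is the IMS localisation formula of spectral theory
\cite[Section~3.1]{CFKS}. Lemmas~\ref{far}, \ref{three} and \ref{lip} are known in
substance, and we prove them for completeness. What is new is the combination of
the cut-off, the normalisation and a single choice of $s$.

Section~\ref{prel} collects the analytic tools. The theorem is stated in
Section~\ref{main} and proved in Section~\ref{proofsec}. The Appendix contains
the proofs of two of the known lemmas.

\section{Preliminaries}\label{prel}

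We write $y=(y',y_N)\in\R^{N-1}\times\R$. The open ball of centre $x$ and radius
$t$ is $B_t(x)$, and $B_t=B_t(0)$. Lebesgue measure is denoted by $|\cdot|$ and
Hausdorff distance by $d_H$. For a compact set $F$ we use the $1$-Lipschitz
function
\[
\delta_F(x)=\min\{1,\dist(x,F)\}.
\]

\begin{defin}
An \emph{obstacle} is a set $K=\overline D$ with connected complement, where $D$
is nonempty, bounded and open. It is \emph{of class $C^{k,\alpha}$ with constants
$r$, $L$} if for each $z\in\partial D$, in suitable orthonormal coordinates,
\[
D\cap B_r(z)=\{y\in B_r(z):\ y_N<\phi(y')\}
\quad\text{with}\quad\|\phi\|_{C^{k,\alpha}(\R^{N-1})}\leq L .
\]
\emph{Lipschitz} means of class $C^{0,1}$.
\end{defin}

Fix $r,L,R>0$ and $0<\alpha<1$. Decreasing $r$ and increasing $L$, we may assume
that $r\leq1$ and that the functions $\phi$ are $L$-Lipschitz. An obstacle is
\emph{admissible} if it lies in $B_R$ and is of class $C^{2,\alpha}$ with
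constants $r$, $L$. The letters $c$, $C$ denote positive constants that may
change from line to line. They depend only on the \emph{a priori data}, namely
$N,\lambda,\mu,\rho,\omega,r,L,R,\alpha$ and the number $H_0$ of
Section~\ref{main}.

\subsection{The direct scattering problem}

A solution $v$ of \eqref{navier} splits into
$v_p=-\omega_p^{-2}\nabla\dv v$ and $v_s=v-v_p$. These solve the Helmholtz
equations with wave numbers $\omega_p$ and $\omega_s$. We call $v$
\emph{radiating} if both parts satisfy the Sommerfeld condition. Its
\emph{far-field pattern} is then the pair formed by the far-field patterns of
$v_p$ and $v_s$.

The \emph{total field} of an admissible obstacle $K$ is the weak solution $u$ of
\eqref{navier} in $\R^N\setminus K$ that has zero trace on $\partial K$ and for
which $u^{scat}=u-u^{inc}$ is radiating; see \cite{Kup}. We extend $u$ by zero
to $K$.

The system \eqref{navier} is strongly elliptic with constant coefficients. We use
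its standard interior and Schauder estimates \cite{ADN,GiM} in the following
form.
\begin{itemize}
\item A solution $v$ in $B_t(x)$, $t\leq1$, is smooth, and
\begin{equation}\label{interior}
|v(x)|+t|\nabla v(x)|\leq Ct^{-N/2}\|v\|_{L^2(B_t(x))}.
\end{equation}
\item If $K$ is admissible, a weak solution $v$ in $\R^N\setminus K$ with zero
trace on $\partial K$ is $C^1$ up to the boundary, and
\begin{equation}\label{schauder}
\sup_{\R^N\setminus K}|\nabla v|\leq C\sup_{\R^N\setminus K}|v|.
\end{equation}
\end{itemize}

Fix a point $x_0$ with $|x_0|=R+3$. The next lemma, proved in the Appendix,
contains Isakov's far-field to near-field estimate \cite{Is}; see also \cite{RS}.

\begin{lem}\label{far}
Let $v$ be a radiating solution of \eqref{navier} in $\{|x|>R\}$ with
$|v|\leq1$. Then $|v(x)|\leq C|x|^{-(N-1)/2}$ for $|x|\geq R+2$. If its far-field
pattern has $L^2$ norm at most $\varepsilon\in(0,1)$, then
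\[
\sup_{B_{1/2}(x_0)}|v|\leq C\exp\bigl(-c\sqrt{\log(1/\varepsilon)}\bigr).
\]
\end{lem}

In place of a uniform bound on total fields, we only need to know that they reach
half of their supremum within a fixed ball.

\begin{lem}\label{normal}
Let $u$ be the total field of an admissible obstacle $K$, and let $M=\sup|u|$.
Then $1\leq M<\infty$, $u$ is Lipschitz on $\R^N$, and
\begin{equation}\label{linear}
|u|\leq CM\delta_K .
\end{equation}
Moreover, $|u(x_*)|\geq M/2$ for some $x_*\in\overline{B_{R_*}}$, where
$R_*\geq R+3$ depends only on the a priori data.
\end{lem}

\begin{proof}
The field $u$ is continuous and $|u|\to1$ at infinity, so $1\leq M<\infty$. The
Lipschitz property and \eqref{linear} follow from \eqref{schauder}. Applying
Lemma~\ref{far} to $u^{scat}/(2M)$, we find $R_*\geq R+3$ such that
$\bigl||u|-1\bigr|\leq M/4$ on $\{|x|\geq R_*\}$. The oscillation of $|u|$ on this
set is therefore at most $M/2$, whence $M\leq\max_{\overline{B_{R_*}}}|u|+M/2$.
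\end{proof}

We obtain a three-spheres inequality from analyticity, in the classical way
(compare \cite{Jo}).

\begin{lem}\label{three}
There are $\kappa_0\in(0,1/8]$ and $\theta\in(0,1)$, depending only on the a priori
data, with the following property. If $v$ solves \eqref{navier} in $B_t(x)$,
$t\leq1$, and $|v|\leq1$, then for $0<\kappa\leq\kappa_0$
\[
\tfrac12\sup_{B_{3\kappa t}(x)}|v|\leq
\Bigl(\tfrac12\sup_{B_{\kappa t}(x)}|v|\Bigr)^{\theta}.
\]
\end{lem}

\begin{proof}
Let $e$ be a unit vector. Derivatives of $v$ are solutions, so we may apply
\eqref{interior} $n$ times on balls of radius $t/(2n)$. This gives
$|\partial_e^nv|\leq(Cn/t)^n\leq n!\,(C_0/t)^n$ on $B_{t/2}(x)$, with $C_0\geq1$.
Take $\kappa_0=1/(8C_0)$. By Taylor's formula,
$g(\zeta)=\frac12v(x+\kappa t\zeta e)$ extends holomorphically to the disc
$|\zeta|<4$, with $|g|\leq1$. The two-constants theorem for the subharmonic
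function $\log|g|$, on this disc slit along $[-1,1]$, gives
$|g(\zeta)|\leq(\max_{[-1,1]}|g|)^\theta$ for $|\zeta|\leq3$, with $\theta$
absolute. Since $e$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Faber--Krahn inequality}

Let $j^2$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$, and set
\begin{equation}\label{Hstar}
H_*=|B_1|\left(\frac{j^2\min\{\mu,\lambda+2\mu\}}{\rho\omega^2}\right)^{N/2}.
\end{equation}
The sesquilinear form of \eqref{navier} is
\[
Q(v,\psi)=\int_{\R^N}\mu\,\nabla v:\nabla\overline\psi
+(\lambda+\mu)\dv v\,\dv\overline\psi-\rho\omega^2\,v\cdot\overline\psi .
\]
Let $v$ be a compactly supported Lipschitz field with $|\{v\neq0\}|\leq H$. The
Faber--Krahn inequality \cite[Section~3.2]{He}, applied to each component, states
that $\|\nabla v\|_{L^2}^2\geq j^2(|B_1|/H)^{2/N}\|v\|_{L^2}^2$. By Plancherel's
theorem $\|\dv v\|_{L^2}\leq\|\nabla v\|_{L^2}$, so the first two terms of
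$Q(v,v)$ add up to at least $\min\{\mu,\lambda+2\mu\}\|\nabla v\|^2_{L^2}$. Hence
\begin{equation}\label{FK}
Q(v,v)\geq\rho\omega^2\bigl((H_*/H)^{2/N}-1\bigr)\|v\|_{L^2}^2 .
\end{equation}

\section{The main result}\label{main}

Fix $H_0$ with $0<H_0<H_*$. Let $K^+\subset B_R$ be a Lipschitz obstacle with
constants $r$, $L$, and let $K,K'\subset K^+$ be admissible obstacles. None of the
three has to be connected. Let $u$, $u'$ be the total fields of $K$, $K'$ for the
same incident wave \eqref{inc}, and let $U$, $U'$ be the far-field patterns of
the scattered waves.

\begin{teo}\label{mainthm}
Suppose that
\begin{equation}\label{close}
|K^+\setminus K|\leq H_0\qquad\text{and}\qquad|K^+\setminus K'|\leq H_0 .
\end{equation}
There are $\hat\varepsilon\in(0,\rme^{-\rme}/2]$, $\hat C>0$ and $\beta>0$,
depending only on the a priori data, such that
$\|U-U'\|_{L^2(\Sp)}\leq\varepsilon$ and $0<\varepsilon\leq\hat\varepsilon$ imply
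\[
d_H(K,K')\leq\hat C\bigl(\log\log(1/\varepsilon)\bigr)^{-\beta}.
\]
\end{teo}

\begin{oss}
This contains \cite[Theorem~3.1]{RSS}. Since $|\partial K^+|=0$, the closeness
hypothesis there reads $|K^+\setminus(K\cap K')|\leq H_0<H_1$, where
\[
H_1=\left(\frac{\min\{2\mu,2\mu+\lambda\}}{64\,C(N)^2\rho\omega^2}\right)^{N/2},
\qquad C(N)=\frac1{N|B_1|^{1/N}} .
\]
It implies \eqref{close}, so we only have to compare $H_1$ with $H_*$. For real
$f\in H^1_0(B_1)$ we have
$N\int f^2=-2\int f\,x\cdot\nabla f\leq2\|f\|_{L^2}\|\nabla f\|_{L^2}$, so
$j^2\geq N^2/4$. Also $\min\{\mu,\lambda+2\mu\}\geq\frac12\min\{2\mu,2\mu+\lambda\}$.
Therefore $H_*\geq8^{N/2}H_1$. For $N=2$ and $\lambda+\mu\geq0$, $H_*$ is the
constant $\pi j^2\mu/(\rho\omega^2)$ that bounds the area of the symmetric
difference in the uniqueness theorem of \cite{GM}.
\end{oss}

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

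Set $F=K\cup K'$ and $d=\min\{1,d_H(K,K')\}$. Then
\[
\delta_F=\min\{\delta_K,\delta_{K'}\},\qquad|\delta_K-\delta_{K'}|\leq d,\qquad
d_H(K,K')\leq(1+2R)d .
\]
For $0<s<1$, let $V_s$ be the unbounded connected component of $\{\delta_F>s\}$.
It contains $\{|x|\geq R+1\}$.

We need two geometric facts. The first is standard for Lipschitz sets (compare
\cite{ARRV}) and is proved in the Appendix.

\begin{lem}\label{lip}
There is $t_0\in(0,1/2)$, depending only on $r$ and $L$, such that for
$G\in\{K,K',K^+\}$ and $0<t\leq t_0$ the set $\{\delta_G>t\}$ is connected and
$|\{0<\delta_G\leq t\}|\leq Ct$.
\end{lem}

The second follows from Taylor's formula in the local charts. There is
$r_0\in(0,t_0]$, depending only on the a priori data, such that at each
$z\in\partial K$ with outer unit normal $n$
\begin{equation}\label{balls}
B_{2r_0}(z+2r_0n)\cap K=\emptyset,\qquad B_{2r_0}(z-2r_0n)\subset K .
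\end{equation}
The same holds for $K'$.

Fix $\kappa=\min\{\kappa_0,r_0/8\}$. If $v$ solves \eqref{navier} outside $F$ and
$|v|\leq1$, we measure its smallness near $x\notin F$ by
\[
\Lambda_v(x)=-\log\Bigl(\tfrac12\sup_{B_{\kappa\delta_F(x)}(x)}|v|\Bigr)
\in[\log2,+\infty].
\]
Let $|x-y|\leq\kappa\delta_F(x)$. Then each of the balls
$B_{\kappa\delta_F(x)}(x)$ and $B_{\kappa\delta_F(y)}(y)$ lies in the concentric
triple of the other, and Lemma~\ref{three} gives
\begin{equation}\label{step}
\theta\Lambda_v(x)\leq\Lambda_v(y)\leq\theta^{-1}\Lambda_v(x).
\end{equation}
We call such a pair $x,y$ a \emph{step}. Propagating smallness thus amounts to
counting steps. The next lemma does not use \eqref{close}, and it allows $K'=K$.

\begin{lem}\label{chain}
For $v$ as above and $x\in\overline{B_{R_*}}\setminus F$, we have
\[
A^{-1}\Lambda_v(x_0)\leq\Lambda_v(x)\leq A\,\Lambda_v(x_0)
\]
in each of the following cases:
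\begin{itemize}
\item[\textup{(a)}] $x\in V_s$ and $A=\exp(Cs^{-N})$;
\item[\textup{(b)}] $d\leq r_0/8$ and $A=(2/\delta_F(x))^m$, where $m\geq1$ depends
only on the a priori data.
\end{itemize}
\end{lem}

\begin{proof}
(a) The set $V_s\cap\overline{B_{R_*}}$ is connected, being the image of $V_s$
under the radial retraction onto $\overline{B_{R_*}}$. So it contains a finite
sequence from $x$ to $x_0$ whose consecutive points are at most $\kappa s$ apart.
In a shortest such sequence, the points of even index are more than $\kappa s$
apart from one another. Comparing volumes, there are at most $Cs^{-N}$ steps, and
\eqref{step} applies to each.

(b) It suffices to join $x$ to $x_0$ in $C\log(2/\delta_F(x))$ steps. The set
$\{\delta_K>r_0/4\}$ is connected by Lemma~\ref{lip}. It is unbounded, and
$\delta_F\geq\delta_K-d>r_0/8$ on it, so it lies in $V_{r_0/8}$. If
$\delta_F(x)\geq r_0/2$, the proof of (a) therefore shows that $C$ steps are
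enough.

Suppose that $\delta_F(x)<r_0/2$, so that $\delta_K(x),\delta_{K'}(x)<r_0$. Write
$x=z+\delta_K(x)n=z'+\delta_{K'}(x)n'$, where $z\in\partial K$ and
$z'\in\partial K'$ are nearest points and $n$, $n'$ are the outer normals there.
The exterior balls in \eqref{balls} give
\begin{equation}\label{ray}
\delta_K(x+r_0n)=\delta_K(x)+r_0,\qquad
\delta_{K'}(x+r_0n')=\delta_{K'}(x)+r_0 .
\end{equation}
Hence $\delta_K(x+r_0n')\geq\delta_K(x)+r_0-2d>0$. Since
$B_{r_0}(z-r_0n)\subset K$, we also have
\[
\delta_K(x+r_0n')\leq|x+r_0n'-(z-r_0n)|-r_0\leq\delta_K(x)+r_0|n+n'|-r_0 .
\]
Thus $|n+n'|\geq2-2d/r_0\geq7/4$, and so $|n-n'|\leq1$.

Put $e=(n+n')/2$. For $0\leq t\leq r_0$ we have
$|te-r_0n|\leq t|e-n|+r_0-t\leq r_0-t/2$, and likewise for $n'$. By \eqref{ray},
\[
\delta_F(x+te)\geq\delta_F(x)+t/2\qquad\text{for }0\leq t\leq r_0 .
\]
Starting from $t=0$, we can therefore move along this segment by increments
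$\kappa(\delta_F(x)+t/2)$. Each full increment multiplies $\delta_F(x)+t/2$ by
$1+\kappa/2$. After at most $C\log(2/\delta_F(x))$ steps we reach the point
$x+r_0e\in B_{R+1}$, where $\delta_F\geq r_0/2$. The previous case now applies.
\end{proof}

Let $M=\sup|u|$ and $M'=\sup|u'|$.

\begin{lem}\label{lower}
There is $c_1>0$, depending only on the a priori data, such that
\begin{equation}\label{base}
\sup_{B_\kappa(x_0)}|u|\geq c_1M,\qquad\sup_{B_\kappa(x_0)}|u'|\geq c_1M'.
\end{equation}
If $\delta_K(x_1)=d>0$ for some $x_1\in K'$, then
\begin{equation}\label{lowerL2}
\|u\|^2_{L^2(K')}\geq M^2\exp(-Cd^{-m}).
\end{equation}
\end{lem}

\begin{proof}
We use Lemma~\ref{chain}(b) for the pair $(K,K)$ and $v=u/M$, so that $\Lambda_v$
is defined with $F=K$. At the point $x_*$ of Lemma~\ref{normal} we have
$\Lambda_v(x_*)\leq\log4$, and $\delta_K(x_*)\geq c$ by \eqref{linear}. Hence
$\Lambda_v(x_0)\leq C$. This proves \eqref{base} for $u$, and the proof for $u'$
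is the same. Applying Lemma~\ref{chain}(b) again, we get
\begin{equation}\label{rate}
\Lambda_v(x)\leq C\delta_K(x)^{-m}\qquad\text{for }
x\in\overline{B_{R_*}}\setminus K .
\end{equation}

Let $\tau=r_0d/2$. By \eqref{balls}, every point of $K'$ lies in a closed ball of
radius $\tau$ contained in $K'$. Choose such a ball $\overline{B_\tau(x_2)}$
containing $x_1$. Then $\tau<d/2\leq\delta_K(x_2)\leq2d$, so the ball misses $K$
and $\kappa\delta_K(x_2)\leq\tau/2$. By \eqref{rate} and \eqref{interior},
\[
M\exp(-Cd^{-m})\leq\sup_{B_{\tau/2}(x_2)}|u|\leq Cd^{-N/2}\|u\|_{L^2(K')}.
\]
The factor $Cd^{-N/2}$ is absorbed by the exponential, which gives
\eqref{lowerL2}.
\end{proof}

The closeness condition is used only in the following estimate. It concerns the
layer $S_s=\{x\in V_s:\ \delta_F(x)<2s\}$.

\begin{lem}\label{cutoff}
There is $s_0>0$, depending only on the a priori data, such that
\[
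\|u\|^2_{L^2(K')}\leq\frac Cs\,\sup_{S_s}|u|^2\qquad\text{for }0<s\leq s_0 .
\]
\end{lem}

\begin{proof}
Let $2s\leq t_0$. Define
\[
\chi=\max\{0,\,2-\delta_F/s\}\ \text{ in }V_s,\qquad
\chi=1\ \text{ in }\R^N\setminus V_s .
\]
Since $\delta_F=s$ on $\partial V_s$, the function $\chi$ is $(1/s)$-Lipschitz. It
equals $1$ on $K'$, and $\nabla\chi=0$ almost everywhere outside $S_s$. Applying
Lemma~\ref{lip} to $K$ and $K'$, we get $|S_s|\leq Cs$.

The set $\{\delta_{K^+}>2s\}$ is connected and unbounded, and $\delta_F>2s$ on it.
So it lies in $V_s$, and $\chi$ vanishes there. As $u=0$ on $K$, condition
\eqref{close} and Lemma~\ref{lip} give
\[
|\{\chi u\neq0\}|\leq|K^+\setminus K|+|\{0<\delta_{K^+}\leq2s\}|\leq H_0+Cs .
\]
Choose $s_0\leq t_0/2$ so that $H_0+Cs_0\leq(H_0+H_*)/2$. Then \eqref{FK} yields
\[
\|u\|^2_{L^2(K')}\leq\|\chi u\|_{L^2}^2\leq C\,Q(\chi u,\chi u).
\]
The field $\chi^2u$ is Lipschitz, has compact support and vanishes on $K$. It is
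thus a valid test function for the equation of $u$, that is, $Q(u,\chi^2u)=0$. By
the product rule,
\[
Q(\chi u,\chi u)=\re Q(u,\chi^2u)
+\int_{S_s}\mu|\nabla\chi|^2|u|^2+(\lambda+\mu)|\nabla\chi\cdot u|^2
\leq C\,\frac{|S_s|}{s^2}\sup_{S_s}|u|^2 .
\]
Since $|S_s|\leq Cs$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm}}]
We may assume that $d>0$. The hypotheses are symmetric in $K$ and $K'$, so we may
also assume that $\delta_K(x_1)=d$ for some $x_1\in K'$. Set
\[
w=\frac{u-u'}{M+M'} .
\]
This is a radiating solution outside $F$, with $|w|\leq1$, and its far-field
pattern has norm at most $\varepsilon$. By Lemma~\ref{far}, we can choose
$\hat\varepsilon\leq\rme^{-\rme}/2$ so that, for $\varepsilon\leq\hat\varepsilon$,
\begin{equation}\label{near}
\sup_{B_\kappa(x_0)}|w|\leq\frac{c_1}2,\qquad
\Lambda_w(x_0)\geq c\sqrt{\log(1/\varepsilon)} .
\end{equation}
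The first inequality and \eqref{base} give $c_1M'\leq M+\frac{c_1}2(M+M')$. Hence
$M'\leq CM$.

Suppose that $0<s\leq s_0$ and $|w|\leq s$ on $S_s$. At each point of $S_s$, either
$\delta_K<2s$ or $\delta_{K'}<2s$. In the first case $|u|\leq CMs$ by
\eqref{linear}. In the second, \eqref{linear} for $u'$ gives
$|u|\leq|u'|+(M+M')|w|\leq CMs$. Lemma~\ref{cutoff} and \eqref{lowerL2} then imply
\[
\exp(-Cd^{-m})\leq Cs .
\]
Since $d\leq1$, there is $C_*$, depending only on the a priori data, such that
\[
s=\exp(-C_*d^{-m})
\]
satisfies $s\leq s_0$ and violates this inequality. For this $s$ there is
therefore a point $x\in S_s$ with $|w(x)|>s$. It satisfies
\[
x\in V_s\cap B_{R+1},\qquad\delta_F(x)>s,\qquad
\Lambda_w(x)\leq\log(2/s)\leq2/s .
\]

We apply Lemma~\ref{chain} to $w$ at $x$. If $d\leq r_0/8$, case (b) gives
$A\leq(2/s)^m$. If $d>r_0/8$, then $s\geq\exp(-C_*(8/r_0)^m)$, and case (a) gives
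$A\leq C$. In both cases, by \eqref{near},
\[
c\sqrt{\log(1/\varepsilon)}\leq\Lambda_w(x_0)\leq Cs^{-m-1}
=C\exp\bigl((m+1)C_*d^{-m}\bigr).
\]
Taking logarithms, we find $\log\log(1/\varepsilon)\leq Cd^{-m}$. Since
$d_H(K,K')\leq(1+2R)d$, the theorem holds with $\beta=1/m$.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{far} and \ref{lip}}

\begin{proof}[Proof of Lemma~\textup{\ref{far}}]
Let $f$ be a Cartesian component of $v_p$ or $v_s$, and let $k$ be its wave number.
Repeated use of \eqref{interior} gives $|f|+|\nabla f|\leq C$ for $|x|\geq R+1$.
The radiating fundamental solution of $\Delta+k^2$ and its gradient are
$O(|x|^{-(N-1)/2})$ for $|x|\geq1$. Green's representation of $f$ on
$\partial B_{R+1}$ therefore proves the first assertion.

For the second, we separate low and high spherical harmonics, as in \cite{Is}.
Put $\sigma=k\log(1/\varepsilon)$. We may assume that
$\sigma\geq\max\{1,2k^2(R+5)^2\}$, since otherwise $\varepsilon\geq c$ and the claim
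follows from $|v|\leq1$. The $L^2(\Sp)$-valued function
$g(t)=t^{(N-1)/2}f(t\,\cdot)$ satisfies
\[
g''+k^2g=t^{-2}Tg,\qquad T=-\Delta_{\Sp}+\tfrac14(N-1)(N-3)\geq-\tfrac14 .
\]
Write $g=g_1+g_2$, where $g_1$ is the projection onto the eigenspaces of $T$ with
eigenvalues at most $\sigma$. Both parts solve the same equation.

The energy $E=\|g_1'\|^2+k^2\|g_1\|^2$ satisfies
\[
|E'|=2t^{-2}|\re\langle Tg_1,g_1'\rangle|\leq\frac{\sigma}{kt^2}\,E .
\]
As $t\to\infty$, the Sommerfeld condition gives $\|g'-\rmi kg\|\to0$, and $\|g\|$
tends to the norm of the far-field pattern of $f$. Hence
$\limsup E\leq2k^2\varepsilon^2$. By Gronwall's inequality,
$\|g_1(t)\|^2\leq2\varepsilon^2\rme^{\sigma/k}=2\varepsilon$ for $t\geq R+1$.

On $[R+1,R+5]$, the function $h=\|g_2\|^2$ is at most $C$ and satisfies
\[
h''\geq2\re\langle g_2'',g_2\rangle\geq2(\sigma t^{-2}-k^2)h\geq b^2h,
\qquad b=\frac{\sqrt\sigma}{R+5}.
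\]
The maximum principle gives $h(t)\leq C\cosh(b(t-R-3))/\cosh(2b)$, so
$h\leq C\rme^{-b}$ on $[R+2,R+4]$. Summing over the components, we obtain
$\|v\|_{L^2(B_1(x_0))}\leq C\exp(-c\sqrt{\log(1/\varepsilon)})$. We conclude by
\eqref{interior}.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lip}}]
Work in the chart at $z\in\partial G$. In $B_{r/2}(z)$, the function $\delta_G$
coincides with the distance to the whole subgraph $\{y_N\leq\phi(y')\}$.
Consequently, in that ball,
\begin{equation}\label{graph}
\delta_G\text{ is nondecreasing in }y_N,\qquad
\delta_G(y)\geq\frac{y_N-\phi(y')}{1+L}.
\end{equation}
Set $a=r/(10(1+L))$ and $t_0=a/(2(1+L))$, and let $0<t\leq t_0$. Cover $\partial G$
by at most $C$ balls $B_{r/4}(z)$ with $z\in\partial G$. The doubled balls cover
$\{0<\delta_G\leq t\}$, and in each of them this set lies in
$\{0<y_N-\phi(y')\leq(1+L)t\}$. Fubini's theorem gives the volume bound.

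For $x\notin G$, let $E_x=B_a(x)\cap\{\delta_G>t\}$. We claim that $E_x$ is
nonempty and lies in a single component of $\{\delta_G>t\}$. If
$\delta_G(x)\geq2a$, then $E_x=B_a(x)$ and the claim is clear. Otherwise take
$z\in\partial G$ with $|x-z|<2a$, and let $e_N$ be the vertical unit vector of its
chart. By \eqref{graph}, $x+\frac a2e_N\in E_x$. Now translate $B_a(x)$ upwards
through the distance $2a(1+L)$. It stays in $B_{r/2}(z)$, and $\delta_G$ does not
decrease along the way. At the final centre $\delta_G>2a$, so the final ball lies
in $\{\delta_G>t\}$. Every point of $E_x$ is thus joined to this ball within
$\{\delta_G>t\}$, which proves the claim.

A point of $E_x$ belongs to $E_y$ for all $y$ near $x$. So the component containing
$E_x$ is a locally constant function of $x$, and it is constant because
$\R^N\setminus G$ is connected. Finally, $x\in E_x$ whenever $\delta_G(x)>t$.
Hence $\{\delta_G>t\}$ is connected.
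\end{proof}

\end{document}
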